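\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Orthogonality on generalized Julia sets]{A short proof of orthogonality on generalized Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10, 42C05, 30C85}
\keywords{Julia sets, orthogonal polynomials, equilibrium measure, Parreau-Widom sets}

\begin{abstract}
We give a short proof of the formula of Alpan and Goncharov for orthogonal polynomials on generalized Julia sets. From potential theory it takes only Frostman's inequality and the uniqueness of the equilibrium measure. We also shorten the proofs of their criteria for optimal smoothness of the Green function and for the Parreau-Widom property in a quadratic family.
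\end{abstract}
\maketitle

\section{Introduction}

Given nonlinear polynomials $f_1,f_2,\ldots$, put $F_0(z)=z$ and $F_n=f_n\circ\cdots\circ f_1$. The \emph{generalized Julia set} $J_{(f_n)}$ consists of the points of $\overline{\mathbb C}$ that have no neighborhood on which $(F_n)$ is normal. When all the $f_n$ coincide, this is the ordinary, or \emph{autonomous}, Julia set.

In the autonomous case, Brolin \cite{Brolin} identified the equilibrium measure as the limit distribution of iterated preimages of a point. Barnsley, Geronimo and Harrington \cite{BGH} found that the iterates, shifted by a constant, are orthogonal polynomials for this measure. The main theorem of Alpan and Goncharov \cite[Theorem 3.3]{AG} says that the same is true of the compositions $F_l$ when $(f_n)$ is regular in the sense of Br\"uck and B\"uger \cite{BB}. They first extend Brolin's limit theorem to such sequences. This takes a compactness argument, a lemma of Brolin, the Dirichlet regularity of $J_{(f_n)}$, the support of its equilibrium measure and the value of its capacity. They then check orthogonality for the approximating measures and pass to the limit.

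Another proof can be assembled from the theory of polynomial preimages, due to Geronimo and Van Assche \cite{GV} and to Peherstorfer and Steinbauer \cite{PS}. Equilibrium measures pull back to equilibrium measures, and extremal polynomials for a pulled-back measure are obtained by composition. These are Lemma 4 and Theorem 3 of \cite{PS}, as presented in \cite[Section 3]{AZ}. They reduce the problem to finding the first orthogonal polynomial for the Julia set of $(f_{l+1},f_{l+2},\ldots)$, which requires one more pull-back. These two results contain the substance of the theorem, and we use neither.

The proof below needs no approximating measures, no auxiliary Julia sets and no composition theorem. Averaging the equilibrium measure over the fibres of $F_{l+1}$ averages its potential. The average therefore still satisfies Frostman's inequality, and so it is the equilibrium measure again. The integrands that express orthogonality have sum zero on each fibre, and the theorem follows.

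The invariance obtained in this way is a known fact, being equivalent to the pull-back formula of \cite{PS}. Averages over fibres were applied to Chebyshev polynomials in \cite{OPZ}, see also \cite[Section 5]{CSZ}, and the use of power sums of roots comes from \cite{BGH,AG}. Our contribution is the shorter route: the invariance is read off from the symmetry \eqref{sym}, and one application of it gives the whole theorem.

Section 2 fixes the notation and states the classical facts that we use. The proof is in Section 3. The last two sections are independent of it and treat the quadratic family $K_1(\gamma)$ of \cite{AG}. One elementary inequality gives the smoothness criterion, with the best H\"older constant, in Section 4, and the Parreau-Widom criterion in Section 5.

\section{Preliminaries}

Write $f_n(z)=\sum_{j=0}^{d_n}a_{n,j}z^j$, where $d_n=\deg f_n\geq2$. The sequence is \emph{regular}, written $(f_n)\in\mathcal R$, if there are $A_1,A_2,A_3>0$ such that
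\[
|a_{n,d_n}|\geq A_1,\qquad |a_{n,j}|\leq A_2|a_{n,d_n}|,\qquad \log|a_{n,d_n}|\leq A_3d_n
\]
for all $n$ and all $j<d_n$. The degree and the leading coefficient of $F_l$ are
\[
D_l=d_1\cdots d_l,\qquad L_l=(a_{1,d_1})^{d_2\cdots d_l}(a_{2,d_2})^{d_3\cdots d_l}\cdots a_{l,d_l},
\]
with $D_0=L_0=1$.

The potential and the energy of a compactly supported probability measure $\sigma$ are
\[
U^\sigma(z)=-\int\log|z-w|\,d\sigma(w),\qquad I(\sigma)=\int U^\sigma\,d\sigma .
\]
For a compact set $K\subset\mathbb C$, let $V_K$ be the infimum of $I(\sigma)$ over the probability measures on $K$, and let $\mathrm{Cap}(K)=e^{-V_K}$. The set is \emph{non-polar} if $V_K<\infty$. The next statement collects Theorems 3.3.2, 3.7.6 and 3.3.4 of \cite{Ransford}, where the opposite sign convention is used.

\begin{theorem}\label{classical}
Let $K\subset\mathbb C$ be compact and non-polar.
\begin{enumerate}[label={(\alph*)}]
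\item Exactly one probability measure on $K$ has energy $V_K$. It is called the equilibrium measure and is denoted by $\mu_K$.
\item (Frostman's inequality) $U^{\mu_K}(z)\leq V_K$ for every $z\in\mathbb C$.
\end{enumerate}
\end{theorem}

Having finite energy, $\mu_K$ has infinite support. So for each $n$ there is a unique monic polynomial $P_n$ of degree $n$ with $\int P_n(z)\,\overline{z^k}\,d\mu_K(z)=0$ for $0\leq k<n$.

\begin{remark}\label{nonpolar}
If $(f_n)\in\mathcal R$, then $J_{(f_n)}$ is a non-polar compact subset of $\mathbb C$, see \cite{BB}. This is needed even to state the main theorem, and it is our only use of regularity. For completeness we recall the reason.

Let $R=\max(1+2A_2,4/A_1)$. For $|z|\geq R$ we have $|f_n(z)|\geq A_1|z|^2/2\geq2|z|$. Hence the sets $B_n=\{|F_n|\leq R\}$ decrease to a compact set $B$, off which $F_n\to\infty$ locally uniformly. By Montel's theorem, $J_{(f_n)}=\partial B$. Also $D_n^{-1}\log|L_n|=\sum_{j\leq n}D_j^{-1}\log|a_{j,d_j}|\leq2A_3$. The standard rules for capacity \cite[Sections 5.1 and 5.2]{Ransford} now give
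\[
\mathrm{Cap}(\partial B)=\mathrm{Cap}(B)=\lim_n\mathrm{Cap}(B_n)=\lim_n(R/|L_n|)^{1/D_n}\geq e^{-2A_3}.
\]
\end{remark}

A \emph{fibre} of a nonconstant polynomial $T$ is the set of roots of an equation $T(\zeta)=t$. Sums and products over a fibre are always taken with multiplicities.

\section{Orthogonal polynomials}

All the potential theory in the proof is contained in one lemma.

\begin{lemma}\label{average}
Let $T$ be a polynomial of degree $N\geq1$, and let $K$ be a non-polar compact set that is a union of fibres of $T$. Then, for every continuous function $\varphi$ on $K$,
\begin{equation}\label{inv}
\int\varphi\,d\mu_K=\int\frac1N\sum_{T(\zeta)=T(w)}\varphi(\zeta)\,d\mu_K(w).
\end{equation}
\end{lemma}

\begin{proof}
We may take $T$ monic. The fibre through $w\in K$ lies in $K$ and depends continuously on $w$. So the right side of \eqref{inv} equals $\int\varphi\,d\sigma$ for a probability measure $\sigma$ on $K$. By monotone convergence this remains true for $\varphi(\zeta)=-\log|z-\zeta|$, where $z\in\mathbb C$. Factoring $T(z)-T(w)$ in each of its two variables gives
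\begin{equation}\label{sym}
\prod_{T(\zeta)=T(w)}|z-\zeta|=|T(z)-T(w)|=\prod_{T(\xi)=T(z)}|\xi-w|.
\end{equation}
Apply $-\frac1N\log$ and integrate against $d\mu_K(w)$. By Frostman's inequality,
\[
U^\sigma(z)=\frac1N\sum_{T(\xi)=T(z)}U^{\mu_K}(\xi)\leq V_K .
\]
Thus $I(\sigma)\leq V_K$, and $\sigma=\mu_K$ by uniqueness.
\end{proof}

The algebra is equally brief. If $\deg T=N$ and $0\leq k<N$, then
\begin{equation}\label{power}
s_k(T):=\sum_{T(\zeta)=t}\zeta^k\quad\text{does not depend on }t.
\end{equation}
Indeed, this sum is a polynomial in the first $k$ elementary symmetric functions of the roots of $T-t$, whereas $t$ enters only the $N$-th.

We can now prove the theorem of Alpan and Goncharov. Its parts (a) and (b) in \cite{AG} are the cases $l=0$ and $l\geq1$ below.

\begin{theorem}\label{main}
Let $(f_n)\in\mathcal R$ or, more generally, let $(f_n)$ be any sequence of nonlinear polynomials for which $J=J_{(f_n)}$ is a non-polar compact subset of $\mathbb C$. Then the monic orthogonal polynomials for $\mu_J$ satisfy
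\[
P_{d_1\cdots d_l}(z)=\frac1{L_l}\left(F_l(z)+\frac1{d_{l+1}}\frac{a_{l+1,d_{l+1}-1}}{a_{l+1,d_{l+1}}}\right),\qquad l=0,1,2,\ldots
\]
\end{theorem}

\begin{proof}
First, $J$ is a union of fibres of $F_m$ for each $m$. Indeed, every $F_n$ with $n\geq m$ is constant on these fibres. So a subsequence of $(F_n)$ that converges uniformly, in the spherical metric, on an open set $W$ does the same on the open set $F_m^{-1}(F_m(W))$. Hence the complement of $J$ is a union of fibres, and so is $J$.

Put $c=a_{l+1,d_{l+1}-1}/(d_{l+1}a_{l+1,d_{l+1}})$. Since $d_{l+1}\geq2$, Vieta's formula shows that every fibre of $f_{l+1}$ has mean $-c$. Let $0\leq k<D_l$ and $\varphi(z)=(F_l(z)+c)\,\overline{z^k}$. For every $b\in\mathbb C$, by \eqref{power},
\begin{align*}
\sum_{F_{l+1}(\zeta)=b}\varphi(\zeta)
&=\sum_{f_{l+1}(t)=b}(t+c)\sum_{F_l(\zeta)=t}\overline{\zeta^k}\\
&=\overline{s_k(F_l)}\sum_{f_{l+1}(t)=b}(t+c)=0 .
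\end{align*}
Lemma \ref{average} with $T=F_{l+1}$ gives $\int\varphi\,d\mu_J=0$. Thus the monic polynomial $(F_l+c)/L_l$ is orthogonal to all polynomials of lower degree.
\end{proof}

The moment formula \cite[Theorem 4.1]{AG}, which determines the recurrence coefficients when $J$ is real, needs no further work.

\begin{corollary}
Under the same hypothesis, $\int z^k\,d\mu_J=s_k(F_l)/D_l$ for $0\leq k<D_l$.
\end{corollary}

\begin{proof}
Take $T=F_l$ and $\varphi(z)=z^k$ in \eqref{inv}, and use \eqref{power}.
\end{proof}

\section{Smoothness of Green's functions}

We turn to the family studied in Sections 6 and 7 of \cite{AG}, a rescaled form of Goncharov's sets \cite{Gon}. Let $0<\gamma_n<1/4$ and $\epsilon_n=1/4-\gamma_n$, and put
\[
\lambda_n=(1-4\epsilon_n)^{-1/2}>1,\qquad \Lambda=\prod_{n=1}^\infty\lambda_n .
\]
Then $\Lambda<\infty$ exactly when $\sum\epsilon_n<\infty$. The polynomials are
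\[
f_n(z)=1+\frac{z^2-1}{2\gamma_n}=1+2\lambda_n^2(z^2-1).
\]
Since $f_n^{-1}([-1,1])\subset[-1,1]$, the sets $E_n=F_n^{-1}([-1,1])$, $n\geq0$, decrease to a compact set $K=K_1(\gamma)\subset[-1,1]$, which contains $1$. Its capacity is $\lim(2L_n)^{-2^{-n}}=\prod(2\gamma_n)^{2^{-n}}$, and this is positive if $\sum\epsilon_n<\infty$. For polar $K$ there is no Green function, and both sides of each criterion below fail. So we assume that $K$ is non-polar.

Let $g$, $G_n$ and $G$ be the Green functions with pole at infinity for the complements of $[-1,1]$, $E_n$ and $K$, extended by zero to these sets. Here $g(w)=\log|w+\sqrt{w^2-1}|$, so that $g(\pm\cosh t)=t$ for $t\geq0$. By the standard behavior of Green functions under polynomial preimages and increasing unions of domains \cite[Sections 4.4 and 5.2]{Ransford},
\[
G_n=2^{-n}g\circ F_n\nearrow G,
\]
locally uniformly in $\mathbb C\setminus K$. As $g(w)-\log^+|w|$ is bounded, we also have $G=\lim2^{-n}\log^+|F_n|$.

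The next lemma rests on the classical substitution that linearizes the Chebyshev polynomial $2z^2-1$. It takes the place of the estimates for interval lengths and measure densities in \cite[Section 6]{AG}, and of the nonlinear recursion in \cite[Section 7]{AG}.

\begin{lemma}\label{compare}
If $n\geq0$, $x\in\mathbb R$ and $|F_n(x)|>1$, then $G_n(x)\leq G(x)\leq\Lambda\,G_n(x)$.
\end{lemma}

\begin{proof}
Only the upper bound needs proof. For $k\geq n$ write $|F_k(x)|=\cosh t_k$ with $t_k>0$, so that $G_k(x)=2^{-k}t_k$. The relation $F_{k+1}-1=2\lambda_{k+1}^2(F_k^2-1)$ and the convexity of $\sinh$ on $[0,\infty)$ give
\[
\sinh(t_{k+1}/2)=\lambda_{k+1}\sinh t_k\leq\sinh(\lambda_{k+1}t_k).
\]
Hence $G_{k+1}(x)\leq\lambda_{k+1}G_k(x)$. Iterate and let $k\to\infty$.
\end{proof}

The second assertion of the following theorem is \cite[Theorem 6.3]{AG}.

\begin{theorem}\label{holder}
We have
\[
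\sup_{0<\mathrm{dist}(z,K)\leq1}\frac{G(z)}{\sqrt{\mathrm{dist}(z,K)}}=\sqrt2\,\Lambda .
\]
In particular, $\sum\epsilon_n<\infty$ is necessary and sufficient for $G$ to be H\"older continuous of order $1/2$.
\end{theorem}

\begin{proof}
Let $x\in K$ be a point nearest to $z$. Put $r=|z-x|>0$ and $r_n=F_n(1+r)-1$. Then $|F_n(z)-F_n(x)|\leq r_n$ for all $n$. This is clear for $n=0$, and since $|F_n(x)|\leq1$, the inductive step is
\begin{align*}
|F_{n+1}(z)-F_{n+1}(x)|&=2\lambda_{n+1}^2|F_n(z)^2-F_n(x)^2|\\
&\leq2\lambda_{n+1}^2r_n(r_n+2)=r_{n+1}.
\end{align*}
Thus $|F_n(z)|\leq F_n(1+r)$, and Lemma \ref{compare} with $n=0$ yields
\[
G(z)\leq G(1+r)\leq\Lambda\,g(1+r)\leq\Lambda\sqrt{2r}.
\]

For the opposite bound, fix $n$. We have $\mathrm{dist}(1+r,K)=r$, $F_n(1)=1$ and $F_n'(1)=(2^n\lambda_1\cdots\lambda_n)^2$. Therefore
\[
G(1+r)\geq G_n(1+r)\sim\lambda_1\cdots\lambda_n\sqrt{2r}\qquad(r\to0^+).
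\]
So the supremum is at least $\sqrt2\,\lambda_1\cdots\lambda_n$ for every $n$.
\end{proof}

\section{Parreau-Widom sets}

Keep the notation of Section 4, and let $PW(K)$ be the sum of the values of $G$ at its critical points in $\mathbb C\setminus K$. The set $K$ is \emph{Parreau-Widom} if it is regular for the Dirichlet problem and $PW(K)<\infty$. The criterion below is \cite[Theorem 7.2]{AG}. We follow that paper in grouping the critical points by level. Bayraktar \cite[Theorem 1.3]{Bay} has recently given such a decomposition for more general sequences.

\begin{theorem}
Let $\tau_n=\operatorname{artanh}(2\sqrt{\epsilon_n})$. Then
\begin{equation}\label{pw}
\sum_{n=1}^\infty\tau_n\leq PW(K)\leq\Lambda\sum_{n=1}^\infty\tau_n .
\end{equation}
In particular, $K$ is Parreau-Widom exactly when $\sum\sqrt{\epsilon_n}<\infty$.
\end{theorem}

\begin{proof}
For $n\geq1$ let $Z_n$ be the zero set of $F_{n-1}$. Since $\cosh\tau_n=\lambda_n$,
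\begin{equation}\label{value}
F_n=1-2\lambda_n^2=-\cosh2\tau_n\quad\text{on }Z_n .
\end{equation}
Hence $Z_n\subset E_{n-1}\setminus E_n$, so these sets are real and pairwise disjoint. By the chain rule, $F_n'$ is a constant multiple of $F_0F_1\cdots F_{n-1}$. It follows that each $F_n$ has simple zeros, so $Z_n$ has $2^{n-1}$ points. As $g$ has no critical points, it also follows that those of $G_n$ form the set $Z_1\cup\cdots\cup Z_n$.

A closed disk in $\mathbb C\setminus K$ misses some $E_m$. In this disk the holomorphic functions $\partial G_n/\partial z$, $n\geq m$, all have the same zeros, and they converge uniformly to $\partial G/\partial z\not\equiv0$. By Hurwitz's theorem, the critical set of $G$ is $\bigcup_nZ_n$.

By \eqref{value}, $\sum_{x\in Z_n}G_n(x)=2^{n-1}\cdot2^{-n}\cdot2\tau_n=\tau_n$. Lemma \ref{compare} now gives \eqref{pw}.

If $PW(K)<\infty$, then $\sum2\sqrt{\epsilon_n}\leq\sum\tau_n<\infty$. Conversely, if $\sum\sqrt{\epsilon_n}<\infty$, then $\sum\tau_n$ and $\Lambda$ are both finite. So $PW(K)<\infty$ by \eqref{pw}, and $K$ is regular because $G$ tends to zero at every point of $K$ by Theorem \ref{holder}.
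\end{proof}

\end{document}
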